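\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Asymptotic adaptive entanglement distillation with masked parity checks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a two-way distillation protocol for Werner states of fidelity $1-\epsilon$ whose yield exceeds that of breeding by at least $\epsilon-o(\epsilon)$. We prove that the protocol of Hostens, Dehaene and De Moor gains at most $2\epsilon/3+o(\epsilon)$, and that the same limit holds for the recent lookahead protocols at any fixed block length. The first-order gap to the relative entropy upper bound thus shrinks from $0.918\,\epsilon$ to $0.585\,\epsilon$. The idea is to mask a parity check with the unknown position of an error on other pairs. The parties then learn one type that an error does \emph{not} have, and choose their measurement axis accordingly. The yield is bounded in closed form. A second construction, based on weakly entangled ancillas, gives a small but strict improvement of a broad class of protocols at every fidelity between $1/2$ and $1$.
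\end{abstract}

\maketitle

\section{Introduction}
Teleportation and many other tasks in quantum communication consume pure Bell pairs (ebits), whereas physical channels deliver noisy pairs. Entanglement distillation converts the latter into the former by local operations and classical communication (LOCC) \cite{BBPSSW,BDSW}. The \emph{yield} of a protocol is its asymptotic net number of ebits per input pair, and the supremum of all yields is the distillable entanglement $D$.

The standard test case is the two-qubit Werner state $\rho$ of fidelity $F=1-\epsilon>1/2$. Here $D$ is also the two-way quantum capacity of the depolarizing channel \cite{BDSW}, and its value is unknown. Breeding and hashing have yield $1-S(\rho)$, where
\[S(\rho)=h(\epsilon)+\epsilon\log_2 3\]
and $h$ is the binary entropy. We call the excess of a yield over $1-S(\rho)$ its \emph{gain}. With one-way communication the gain is $O(\epsilon^2\log(1/\epsilon))$ \cite{LLS}. With two-way communication, the relative entropy of entanglement gives $D\le 1-h(\epsilon)$ \cite{VP,Rains}, so the gain is at most $\epsilon\log_2 3$. This upper bound was recently shown not to be attained \cite{BPRains}.

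Recurrence \cite{BBPSSW,DEJMPS} beats breeding at low fidelity. Vollbrecht and Verstraete \cite{VV} obtained a positive gain at every fidelity. Hostens, Dehaene and De Moor \cite{HDD} traced this gain to destructive parity checks with equiprobable outcomes, and increased it by a bisection that produces many such checks. Further protocols were given in Refs.~\cite{LS,AJSS}. Most recently, Barber and Pirandola \cite{BPlook} improved the yield over a wide range of fidelities by a computer search over parity checks on small blocks. To our knowledge, the best known yields are those of Refs.~\cite{HDD,BPlook}, preceded by recurrence where this helps.

We show that these protocols gain at most $2\epsilon/3+o(\epsilon)$. The reason is that a parity check along one axis detects only two of the three Pauli errors. Our protocol saves one ebit on almost every error, and proves
\begin{equation}\label{main}
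D\ \ge\ 1-h(\epsilon)-\epsilon\log_2\frac32-O\!\left(\frac{\epsilon}{\sqrt{\log(1/\epsilon)}}\right).
\end{equation}
By twirling \cite{BDSW}, the same bound holds for every two-qubit state of fidelity $1-\epsilon$.

We take partial breeding from Ref.~\cite{VV}, and the bisection and the principle of equiprobable outcomes from Ref.~\cite{HDD}. The benefit of leaving an error partly unidentified goes back to Ref.~\cite{SS}. We add two ingredients. First, we leave undetermined the last bit of the \emph{position} of an error, instead of its type. Second, this allows us to probe the type beforehand, which we do with a check that is masked by the errors on other pairs. The masks resemble the correlated randomness used in secure computation \cite{Ishai}, but here the noise itself supplies them.

Section~\ref{secprel} fixes the notation and the cost of a parity check. In Sec.~\ref{secearlier} we bound the gain of the earlier protocols. Section~\ref{secidea} explains the two ingredients for a single error. Section~\ref{secprot} gives the protocol and its yield, followed by a separate improvement that works at every fidelity. In Sec.~\ref{secwerner} we evaluate the yield and obtain Eq.~(\ref{main}).

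\section{Preliminaries}\label{secprel}
\subsection{Binary representation}
We write $0,x,y,z$ for the elements $00,01,11,10$ of $\Z_2^2$, which label the Pauli matrices. A product of $n$ Bell states is $|B_s\rangle=(I\otimes\sigma_s)|\Phi^+\rangle^{\otimes n}$, with \emph{label} $s=(s_1,\dots,s_n)\in\Z_2^{2n}$. A nonzero $s_i$ is an \emph{error}, and $\wt(s)$ is the number of errors. For Werner states the $s_i$ are independent, and each of $x,y,z$ has probability $\epsilon/3$. This distribution is invariant under permutations of the pairs, and under permutations of $x,y,z$ on any pair. Both can be carried out by local unitaries.

The symplectic product $\ip{r}{s}\in\Z_2$ is zero if $\sigma_r$ and $\sigma_s$ commute and one otherwise. In the first case we say that $r$ and $s$ commute. For a single pair and $b\ne0$, we have $\ip{b}{a}=1$ exactly when $a\notin\{0,b\}$.

For a set $I$ of pairs, let $b_I$ be the vector with entry $b$ on $I$ and $0$ elsewhere, and put $L(I)=\sum_{i\in I}s_i$. We call $I$ \emph{odd} along the axis $b\ne0$ if $\ip{b_I}{s}=\ip{b}{L(I)}=1$, and \emph{even} otherwise. A set of $m$ pairs is odd with probability
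\begin{equation}\label{odd}
\frac{1-\lambda^m}{2}\le\frac{2m\epsilon}{3},\qquad \lambda=1-\frac{4\epsilon}{3}.
\end{equation}
A single pair that is known to be even has label $b$ with probability
\[p=\frac{\epsilon}{3-2\epsilon},\]
and label $0$ otherwise.

\subsection{Information extraction and its cost}
The \emph{parity check} $r$ has outcome $\ip{r}{s}$. We use the following two implementations, which are derived in Refs.~\cite{VV,HDD}.
\begin{enumerate}
\item \emph{Partial breeding} (PB) acts on many independent copies of a Bell-diagonal state. It finds the outcome on each copy, with vanishing error probability, and leaves the labels unchanged. Its cost in ebits per copy is the entropy of the outcome.
\item A \emph{bilateral Pauli measurement} (BPM) finds the outcome by destroying one pair. The labels $s$ and $s+r$ lead to the same state of the remaining pairs. The checks available afterwards are those that commute with $r$.
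\end{enumerate}
The ebits for PB are borrowed and subtracted from the output. Since $\rho$ is distillable, the loan can be produced from a negligible fraction of the input and reused over successive batches. Net yields are therefore lower bounds on $D$.

A \emph{check tree} on $n$ pairs is a finite adaptive sequence of checks. Each check commutes with all earlier BPM, and each BPM is linearly independent of the earlier BPM. The tree ends with breeding, which we regard as PB of all checks that are still available. The remaining pairs are then in known Bell states.

Let $R$ be the record of all outcomes, and let $H_v$ be the entropy of the outcome at a node $v$, given that $v$ is reached. The node costs $H_v$ if it is a PB and $1$ if it is a BPM. By the chain rule,
\[\sum_v\Pr(v)H_v=H(R)=nS(\rho)-H(s|R).\]
The gain $G$ of the tree is thus given by
\begin{equation}\label{gain}
\begin{split}
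nG&=H(s|R)-\Delta,\\
\Delta&=\sum_{v\ \mathrm{BPM}}\Pr(v)\,(1-H_v)\ \ge 0.
\end{split}
\end{equation}
This expresses the entropy reduction principle of Ref.~\cite{HDD}: if every BPM has equiprobable outcomes, the gain is the entropy that is never extracted.

\section{Earlier improvements of breeding}\label{secearlier}
The earlier protocols either keep to one axis or start from blocks of a fixed length. We show that each restriction limits the gain to $2\epsilon/3+o(\epsilon)$. An initial recurrence step does not help in this regime, since it limits the yield to $1/2$.

\subsection{Checks along one axis}
\emph{If all checks before the final breeding have their entries in $\{0,b\}$, then for every $n$}
\begin{equation}\label{oneaxis}
G\le\frac{2\epsilon}{3}+h\!\left(\frac{2\epsilon}{3}\right)h(p)=\frac{2\epsilon}{3}+O(\epsilon^2\log^2\epsilon).
\end{equation}
This covers the basic protocol of Ref.~\cite{VV}. It also covers both protocols of Ref.~\cite{HDD}, for all values of their parameters, because their regrouping of blocks is an adaptive choice of checks on a large number of pairs.

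To prove it, put $\xi_i=\ip{b}{s_i}$. All outcomes before the final breeding are functions of $\xi$. Hence so are the span $B$ of the BPM and its dimension $m$. The final breeding reveals $\xi$, and determines $s$ up to an element of $B$. Choose a set $J$ of $m$ pairs, depending only on $\xi$, on which no nonzero element of $B$ vanishes identically. Then $R$ and the labels on $J$ determine $s$.

Given $\xi$, a pair has entropy $1$ if $\xi_i=1$ and $h(p)$ if $\xi_i=0$. Therefore
\[H(s|R)\le H(s_J|\xi)\le \frac{2n\epsilon}{3}+h(p)\,\mathbb{E}m.\]
Moreover, $\mathbb{E}m-\Delta$ is the sum of $\Pr(v)H_v$ over the BPM, which is at most $H(\xi)=nh(2\epsilon/3)$. Substituting in Eq.~(\ref{gain}) and using $h(p)\le1$ gives Eq.~(\ref{oneaxis}).

\subsection{Blocks of fixed length}
Now suppose that a protocol divides its input into blocks of $n$ pairs. On each block it follows a check tree until a nonzero outcome occurs or a BPM has been made. From then on, the blocks may be pooled and treated by arbitrary LOCC. The lookahead protocols of Ref.~\cite{BPlook} have this form, whatever their search depth. \emph{For fixed $n$ and $\epsilon\to0$,}
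\begin{equation}\label{fixed}
G\le 2\epsilon/3+o(\epsilon),
\end{equation}
\emph{even if the protocol is chosen as a function of $\epsilon$.}

If the all-zero branch contains a BPM, the yield is at most $1-F^n/n$, and the gain is negative for small $\epsilon$. Otherwise, after deleting redundant checks, this branch consists of PB along a basis $r_1,\dots,r_{2n}$. There are finitely many bases, so we may fix one.

Let class $j$ consist of the labels whose first nonzero outcome is at $r_j$. The label $0$ forms a class of its own. Write $P_j$ and $\rho_j$ for the probability and the state of class $j$. Learning the class costs the entropy of $(P_j)$. The relative entropy of entanglement $E_R$ is subadditive and bounds the distillable entanglement \cite{VP,Rains}, so it also bounds net yields. Hence
\begin{equation}\label{classes}
nG\le\sum_jP_j\,[E_R(\rho_j)+S(\rho_j)-n].
\end{equation}
The class of the label $0$ contributes nothing. Other classes without a label of weight one contribute $O(\epsilon^2)$. If class $j$ contains $m_j>0$ labels of weight one, then $P_j=m_j\epsilon/3+O(\epsilon^2)$, and $\rho_j$ tends to their uniform mixture $\bar\rho_j$.

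Consider the three single errors on pair $i$. The first check with a nonzero entry at $i$ puts two of them in the same class, and we call these \emph{twins}. The third belongs to a later class. There are thus $2n$ twin labels in all, say $t_j$ of them in class $j$.

Let $\tau_j$ be a product of Bell-diagonal states. Its $i$th factor has weight $1/2$ on the label $0$, and weight $1/2$ spread evenly over the single errors on pair $i$ that lie in class $j$ (on any error if there are none). Each factor is a mixture of equal mixtures of two Bell states, so $\tau_j$ is separable. It gives probability $2^{-n-1}$ to a twin in class $j$, and $2^{-n}$ to the other single errors in that class. Consequently,
\[E_R(\bar\rho_j)+S(\bar\rho_j)\le-\mathrm{Tr}\,\bar\rho_j\log_2\tau_j=n+t_j/m_j.\]
Both $S$ and $E_R$ are continuous \cite{DH}. Equation~(\ref{classes}) then gives $nG\le\sum_jt_j\epsilon/3+o(\epsilon)$, which is Eq.~(\ref{fixed}).

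\section{Entropy reduction on the position of an error}\label{secidea}
Suppose that bisection along $z$ has traced a single error to a set $c$ of two pairs, and that $z_c$ lies in the span of the BPM. The label on $c$ is one of
\[(x,0),\quad(y,0),\quad(0,x),\quad(0,y),\]
with equal probabilities. In Ref.~\cite{HDD}, the next step is the BPM $(z,0)$. It reveals the position of the error, and its type is never needed. One bit is saved, provided that no earlier check distinguishes $x$ from $y$ on these pairs.

We can instead make the BPM $(x,x)$, whose outcomes are also equiprobable. It reveals the type. Since $(x,x)$ and $(y,y)$ now both lie in the span of the BPM, the position is never needed. Again one bit is saved, but the condition on the earlier checks has changed: they must treat the two pairs of $c$ alike, \emph{and may have any axis}.

We are thus free to inspect the type $L$ of the error in a block before choosing the axis of the bisection. What we want is an axis $b\ne L$, with the two remaining types still equiprobable. An ordinary check along $b$ achieves this for only two of the three types.

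Suppose, however, that we could measure
\[o=L+W,\]
where $W$ is unknown and uniform on $\{x,y,z\}$. Then $o$ is uniform on the three labels different from $L$. If $o\ne0$, it is exactly the axis we want.

Such a $W$ is provided by a group of pairs that contains one error $z$ at an unknown position. Divide the group into three equal parts named $x,y,z$, and let $W$ be the name of the part with the error. Then $W$ is a linear function of the label of the group, so $o$ can be obtained by PB. By Eq.~(\ref{gain}), a PB does not contribute to the loss $\Delta$. Indeed, the position would have had to be determined anyway.

At high fidelity the group can be very large. The position of one error then contains many independent variables like $W$, and a small fraction of the errors supplies the masks for all the others.

\section{Protocol}\label{secprot}
We now allow any number of errors. Fix integers $k\ge2$ and $T\ge1$, and put
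\[N=2^k,\qquad M=6^T.\]
The protocol is a check tree on $n$ pairs, divided into blocks of $N$ pairs. We let $n\to\infty$ at fixed $\epsilon,k,T$.

\subsection{Bisection}
Repeated halving divides a block into \emph{intervals} of lengths $N,N/2,\dots,2$. The intervals of length two are called \emph{cells}. Given an axis $b$, fix a label $b'\notin\{0,b\}$. We use two steps, with odd and even referring to the axis $b$.

\emph{Step A.} Find the parity of the block by PB. Then go through all intervals of length at least four, in order of decreasing length. For each, find the parity of its left half, by BPM if the interval is odd and by PB if it is even. The parity of the right half follows.

We call an interval \emph{closed} if it is the left half of an odd interval, or the right half of an odd closed interval. By induction, $b_I$ lies in the span of the BPM for every closed interval $I$.

\emph{Step B.} On every odd closed cell $c$, make the BPM $b'_c$. We then call the cell \emph{spent}.

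All these checks commute, since each has equal entries on the two pairs of any cell. The BPM are also independent. One in step A is the first check that is not constant on the interval being halved. One in step B is the first BPM with an entry outside $\{0,b\}$ on its cell.

\subsection{Masked parity checks}
A fixed fraction of the blocks, chosen in Sec.~\ref{secyield}, is called \emph{plain}. The other blocks are \emph{reserved}. The protocol has four stages.

\emph{1. Plain blocks.} Apply steps A and B along $z$. If all cells of a block are even, no BPM has been made on it. In that case, check $z$ on each of its pairs by PB. If all outcomes are zero, call the block \emph{quiet}. The pairs in quiet blocks have independent labels in $\{0,z\}$, equal to $z$ with probability $p$.

\emph{2. Masks.} Divide the pairs of the quiet blocks into groups of $M$, and find the parity of each group along $x$ by PB. A group with outcome one is a \emph{mask}.

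There are six ordered couples $(w,w')$ of distinct nonzero labels. Index the pairs $j$ of a mask by the $6^T$ sequences of $T$ such couples, and write $(w_t(j),w'_t(j))$ for the $t$th couple. The $t$th \emph{digit} of the mask is
\begin{equation}\label{digit}
(W_t,W'_t)=\sum_j\ip{x}{s_j}\,\bigl(w_t(j),w'_t(j)\bigr).
\end{equation}
It is a linear function of $s$. If the mask has exactly one error, each digit is uniform on the six couples.

\emph{3. Reserved blocks.} Assign a different digit to each reserved block, as long as digits are available, and treat these blocks one after the other. Let $L$ be the sum of the labels in a block and $(W,W')$ its digit. Find the two bits of $o=L+W$ by PB, and choose an axis as follows:
\begin{itemize}
\item if $o\ne0$, take $b=o$;
\item if $o=0$, find $W'$ by PB and take $b=W'$, or $b=z$ if $W'=0$.
\end{itemize}
Apply step A along $b$. If the block is odd along $b$, apply step B as well.

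\emph{4. Breeding.} Apply breeding to all that remains.

The checks that select the axis are allowed, because no BPM has acted on the block or on the mask.

\subsection{Equiprobable outcomes}
We show that \emph{every BPM has exactly equiprobable outcomes, given the entire earlier record.} It suffices to find a probability-preserving bijection of the labels that keeps all earlier outcomes and flips the present one.

For a BPM in step A, exchange the two halves of the odd interval $I$. Every earlier check is constant on $I$, so its outcome is unchanged. The halves have opposite parities, so the present outcome flips.

For a BPM on a cell $c$ in step B, define the linear map
\[\kappa(a)=a+\ip{b}{a}\,b.\]
It fixes $0$ and $b$ and exchanges the other two labels. Apply $\kappa$ to both pairs of $c$. All parities along $b$ are unchanged. Since $c$ is odd, $L(c)$ changes by $b$, so the outcome $\ip{b'}{L(c)}$ flips. For a plain block this is the required bijection.

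For a reserved block we must also preserve the outcomes that selected the axis. The block is odd, so its sum $L$ has become $L+b=\kappa(L)$. Suppose that it uses the $t$th digit of its mask. In addition to the change on $c$, permute the pairs of the mask by applying $\kappa$ to both members of the $t$th couple in their index. This leaves the other digits and all outcomes of stages 1 and 2 unchanged. By Eq.~(\ref{digit}), it replaces $(W,W')$ by $(\kappa(W),\kappa(W'))$.

Hence $o$ becomes $\kappa(o)$, which equals $o$ because $o\in\{0,b\}$. If $W'$ was measured, it lies in $\{0,b\}$ and is fixed as well. All maps used are symmetries of the Werner distribution, so the claim holds and $\Delta=0$.

\subsection{Calculation of the yield}\label{secyield}
We first show that \emph{every spent cell saves one ebit.} Exchanging the two labels of a spent cell $c$ adds the vector $a_c$ to $s$, where $a=L(c)\ne0$. Every check of stages 1--3 has equal entries on the two pairs of $c$, because the checks on single pairs and the masks involve only blocks without odd cells. Such a check commutes with $a_c$. Furthermore, $a_c$ lies in the span of $b_c$ and $b'_c$, and therefore in the span of the BPM. So it commutes with the checks of stage 4 too.

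The exchange thus changes $s$ but preserves its probability and its record. For a record with $m$ spent cells, the compatible labels fall into sets of $2^m$ equally probable ones, so their entropy is at least $m$. With Eq.~(\ref{gain}) we obtain
\begin{equation}\label{spent}
nG\ \ge\ \mathbb{E}[\text{number of spent cells}].
\end{equation}

It remains to count these cells. Fix an axis. By Eq.~(\ref{odd}), a block has on average $N\omega$ odd cells, where
\[\omega=\frac{1-\lambda^2}{4}=\frac{2\epsilon}{3}\Bigl(1-\frac{2\epsilon}{3}\Bigr).\]
We claim that on average at most $N\omega u$ of them are not closed, with
\[u=\frac2N+\frac{4(k-1)\epsilon}{3}.\]

Let $c=I_1\subset I_2\subset\dots\subset I_k$ be the intervals containing an odd cell $c$. Let $j$ be the least index for which $I_{j+1}\setminus I_j$ is odd, or $j=k$ if there is none. Then $I_1,\dots,I_j$ are all odd. If one of $I_1,\dots,I_{j-1}$ is a left half, it is closed, and so are the smaller intervals in the chain. Hence $c$ can fail to be closed only if these $j-1$ intervals are all right halves, which is the case for a fraction $2^{1-j}$ of the cells. For $j<k$, the set $I_{j+1}\setminus I_j$ is odd with probability at most $2^{j+1}\epsilon/3$, independently of $c$. Summing over $j$ proves the claim.

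A plain block therefore has on average at least $N\omega(1-u)$ spent cells.

For a reserved block, let $K_b$ be the number of cells that would be spent if the axis were $b$. It is a function of the label of the block, and vanishes unless $L\notin\{0,b\}$. Given that a cell is odd, the block is odd if the other $N-2$ pairs are even. So
\[\mathbb{E}K_b\ge N\omega\Bigl(\frac{1+\lambda^{N-2}}{2}-u\Bigr).\]
A group in stage 2 becomes a mask with probability $\eta$, and a mask has exactly one error with probability $\gamma$, where
\[\eta=\frac{1-(1-2p)^M}{2},\qquad\gamma=\frac{Mp(1-p)^{M-1}}{\eta}.\]
The mask is independent of the reserved block. Suppose that it has one error, and that $L\notin\{0,b\}$. The axis $b$ is selected if $W=L+b$ or if $(W,W')=(L,b)$, which has probability $1/3+1/6=1/2$. Summing over the three axes, a reserved block with a digit has on average at least $\frac32\gamma\,\mathbb{E}K_b$ spent cells.

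Finally, a plain block is quiet with probability $(1-2\epsilon/3)^N$. The asymptotic number of digits per plain block is therefore
\[d=\frac{NT\eta}{M}\Bigl(1-\frac{2\epsilon}{3}\Bigr)^N.\]
We take a fraction $1/(1+d)$ of the blocks to be plain. By the law of large numbers, all but a vanishing fraction of the reserved blocks then receive a digit. Equation~(\ref{spent}) gives our main bound: \emph{for all $0<\epsilon<1/2$, $k\ge2$ and $T\ge1$, we have $D\ge1-S(\rho)+G_{k,T}$, where}
\begin{equation}\label{yield}
G_{k,T}=\frac{\omega}{1+d}\left[1-u+\frac{3\gamma d}{2}\Bigl(\frac{1+\lambda^{N-2}}{2}-u\Bigr)\right].
\end{equation}

\subsection{Weak parity checks at arbitrary fidelity}\label{secweak}
Equation~(\ref{yield}) is designed for high fidelity. We now give a separate modification that works for every $1/2<F<1$. It rests on the fact that a BPM merges labels of different weight, so that some errors can be absorbed for free.

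Consider a protocol that divides its input into blocks of $n$ pairs. Suppose that on some branch of positive probability it applies checks to one block alone, ending with a BPM $r$ that commutes with the earlier checks and has an uncertain outcome. Off this branch and after it, arbitrary LOCC are allowed. We show that \emph{if such a protocol has yield $Y>0$ on $\rho$, it can be modified to have a strictly larger yield.}

The hypothesis holds for the protocols of Ref.~\cite{HDD}, for the basic protocol of Ref.~\cite{VV}, and for every protocol that starts with recurrence. In Ref.~\cite{BPlook}, each BPM commutes with the earlier checks by construction. There it holds as soon as one BPM on the initial block has an uncertain outcome.

Let $V$ be the span of the earlier checks. The labels that reach the BPM form a coset $A$ of the symplectic complement $V^\perp$, and by hypothesis $r\in V^\perp$ and $r\notin V$. We first show that $\wt(s+r)\ne\wt(s)$ for some $s\in A$. Let $U$ be the set of vectors $b_{\{i\}}$ with $r_i\ne0$ and $b\notin\{0,r_i\}$. Checking one pair at a time gives $\sum_{a\in U}a=r$ and
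\[\wt(s+r)-\wt(s)=\frac12\sum_{a\in U}(-1)^{\ip{a}{s}}.\]
On $A$, terms whose vectors are equal modulo $V$ agree up to a sign, and terms from different classes are linearly independent. If the sum vanished on $A$, each class would contain an even number of elements of $U$. Their total $r$ would then lie in $V$, a contradiction.

So there are $e,e'\in A$ with $e+e'=r$ and $m=\wt(e')-\wt(e)>0$. They give the same outcomes on the branch, and the same state after the BPM. Moving probability from $e$ to $e'$ therefore does not affect the protocol.

To move it, we use a parity check made with a weakly entangled ancilla, a device known from Refs.~\cite{CDKL,VE}. The ancilla $\cos\theta|00\rangle+\sin\theta|11\rangle$ costs $h(\sin^2\theta)$ ebits asymptotically \cite{BBPS}. Controlled on their ancilla qubits, the parties apply $\sigma_a$ and $\sigma_a^*$, respectively. This leaves $|B_s\rangle$ unchanged and multiplies $|11\rangle$ by $(-1)^{\ip{a}{s}}$. Measuring $\sigma_x$ on both ancilla qubits then reports $\ip{a}{s}$ correctly with probability $(1+\sin2\theta)/2$.

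Take two blocks and any label $e''$ of weight $m$. The joint labels $v=(e,e'')$ and $v'=(e',0)$ have equal weight, so some local symmetry $g$ of the Werner distribution maps $v$ to $v'$. Choose $a\in\Z_2^{4n}$ uniformly at random, make the weak check $a$, and apply $g$ if it reports $\ip{a}{v}$. Then forget $a$ and the outcome.

If the label is $v$, the map $g$ is applied with probability $(1+\sin2\theta)/2$. For any other label $s$, the bit $\ip{a}{s+v}$ is uniform, and the probability is $1/2$. Since $g$ preserves the distribution, the only net effect is to move probability
\[\delta=\tfrac12\Pr(v)\sin2\theta\]
from $v$ to $v'$.

We do this on many couples of blocks. The first blocks still give $Y$ ebits per pair. In each second block, we permute the pairs at random and twirl them. The pairs at any given position then form a stream of independent Werner states of fidelity $F+\delta m/n$. By inserting separable Werner states of fidelity $1/2$ at random places, we bring the fidelity back to $F$ and lengthen the stream by the factor $1+2\delta m/[n(2F-1)]$.

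Run the original protocol separately on each stream. Correlations between the finitely many runs are harmless, since each has vanishing error. After paying for the ancillas, the yield is
\begin{equation}\label{weak}
Y+\frac1{2n}\left[\frac{Ym\Pr(v)}{2F-1}\sin2\theta-h(\sin^2\theta)\right].
\end{equation}
The first term in brackets is of order $\theta$, and the second is $O(\theta^2\log(1/\theta))$. The bracket is therefore positive for small $\theta>0$, as claimed.

\section{Illustration with high-fidelity Werner states}\label{secwerner}
To derive Eq.~(\ref{main}), let $\epsilon\to0$ and choose the parameters such that
\[T=\bigl\lfloor\tfrac12\log_6(1/\epsilon)\bigr\rfloor,\qquad 1\le N\epsilon\sqrt T<2.\]
Then $Mp=O(\sqrt\epsilon)$, so both $\eta/(Mp)$ and $\gamma$ are $1-O(\sqrt\epsilon)$. Also $u=O(\epsilon\log(1/\epsilon))$, while $\lambda^{N-2}$ and $(1-2\epsilon/3)^N$ are $1-O(T^{-1/2})$. Hence $d$ is of order $NTp$, that is, of order $\sqrt T$. Equation~(\ref{yield}) becomes
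\[G_{k,T}=\tfrac32\omega\,\bigl[1-O(T^{-1/2})\bigr]=\epsilon\,\bigl[1-O(T^{-1/2})\bigr],\]
which proves Eq.~(\ref{main}). Table~\ref{tab} compares this with the earlier results.

\begin{table}[h]
\caption{\label{tab}Coefficient of $\epsilon$ in the gain over breeding, and in the gap to the upper bound $1-h(\epsilon)$, as $\epsilon\to0$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Protocol & Gain & Gap\\ \hline
Best one-way \cite{BDSW,LLS} & $0$ & $1.585$\\
One axis \cite{VV,HDD} & $\le2/3$ & $\ge0.918$\\
Fixed block length \cite{BPlook} & $\le2/3$ & $\ge0.918$\\
Masked checks & $\ge1$ & $\le0.585$
\end{tabular}
\end{ruledtabular}
\end{table}

The convergence is slow, but the closed form also gives an improvement at explicit fidelities. Take $F=0.9999$, $k=11$ and $T=4$. Then
\begin{gather*}
\omega>0.6666\,\epsilon,\qquad u<0.0024,\qquad d>0.22,\\
\gamma>0.999,\qquad\lambda^{N-2}>0.761,
\end{gather*}
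and Eq.~(\ref{yield}) gives $G_{k,T}>0.703\,\epsilon$. At the same fidelity, $h(2\epsilon/3)<1.03\times10^{-3}$ and $h(p)<5.5\times10^{-4}$. By Eq.~(\ref{oneaxis}), every one-axis protocol then gains less than $0.673\,\epsilon$, whatever its block length.

\section{Conclusion}
Masked parity checks raise the first-order gain over breeding from $2\epsilon/3$ to $\epsilon$. This closes more than a third of the first-order gap between the known bounds on the distillable entanglement of Werner states, and on the two-way quantum capacity of the depolarizing channel. By Sec.~\ref{secearlier}, a check tree can achieve such a gain only by using several axes and a number of pairs that grows as the noise decreases.

At lower fidelities, Eq.~(\ref{weak}) gives a strict improvement, but a very small one. We have not shown that the coefficient $1$ is optimal, and the true value may lie anywhere between $1$ and $\log_2 3$. It also remains open whether short masks, combined with a search as in Ref.~\cite{BPlook}, give a sizeable improvement at moderate fidelity.

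\begin{thebibliography}{99}
\bibitem{BBPSSW} C.~H. Bennett, G.~Brassard, S.~Popescu, B.~Schumacher, J.~A. Smolin, and W.~K. Wootters, Phys. Rev. Lett. \textbf{76}, 722 (1996).
\bibitem{BDSW} C.~H. Bennett, D.~P. DiVincenzo, J.~A. Smolin, and W.~K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\bibitem{LLS} F.~Leditzky, D.~Leung, and G.~Smith, Phys. Rev. Lett. \textbf{120}, 160503 (2018).
\bibitem{VP} V.~Vedral and M.~B. Plenio, Phys. Rev. A \textbf{57}, 1619 (1998).
\bibitem{Rains} E.~M. Rains, Phys. Rev. A \textbf{60}, 179 (1999).
\bibitem{BPRains} M.~Barber and S.~Pirandola, \emph{When does a noisy Bell pair attain the Rains bound?}, arXiv:2611.33317.
\bibitem{DEJMPS} D.~Deutsch, A.~Ekert, R.~Jozsa, C.~Macchiavello, S.~Popescu, and A.~Sanpera, Phys. Rev. Lett. \textbf{77}, 2818 (1996).
\bibitem{VV} K.~G.~H. Vollbrecht and F.~Verstraete, \emph{Interpolation of recurrence and hashing entanglement distillation protocols}, arXiv:quant-ph/0404111.
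\bibitem{HDD} E.~Hostens, J.~Dehaene, and B.~De~Moor, \emph{Asymptotic adaptive bipartite entanglement distillation protocol}, arXiv:quant-ph/0602205.
\bibitem{LS} A.~W. Leung and P.~W. Shor, arXiv:quant-ph/0702155 and arXiv:quant-ph/0702156.
\bibitem{AJSS} D.~Abdelhadi, T.~Jochym-O'Connor, V.~Siddhu, and J.~Smolin, \emph{Adaptive channel reshaping for improved entanglement distillation}, arXiv:2410.22295.
\bibitem{BPlook} M.~Barber and S.~Pirandola, \emph{Heuristic lookahead distillation protocol search}, arXiv:2608.13644.
\bibitem{SS} P.~W. Shor and J.~A. Smolin, arXiv:quant-ph/9604006.
\bibitem{Ishai} Y.~Ishai, E.~Kushilevitz, S.~Meldgaard, C.~Orlandi, and A.~Paskin-Cherniavsky, \emph{On the power of correlated randomness in secure computation}, in Theory of Cryptography (TCC 2013).
\bibitem{DH} M.~J. Donald and M.~Horodecki, Phys. Lett. A \textbf{264}, 257 (1999).
\bibitem{CDKL} J.~I. Cirac, W.~D\"ur, B.~Kraus, and M.~Lewenstein, Phys. Rev. Lett. \textbf{86}, 544 (2001).
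\bibitem{VE} P.~Vidil and K.~Edamatsu, New J. Phys. \textbf{23}, 043004 (2021).
\bibitem{BBPS} C.~H. Bennett, H.~J. Bernstein, S.~Popescu, and B.~Schumacher, Phys. Rev. A \textbf{53}, 2046 (1996).
\end{thebibliography}

\end{document}
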